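\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{pf}[1][Proof]{\begin{IEEEproof}[#1]}{\end{IEEEproof}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\title{The Ghost-Pulse Constraint: Zero Capacity over Every Alphabet and Asymptotics for Finite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $q$-ary sequence satisfies the ghost-pulse constraint if, whenever positions $x,y,z$ carry the same nonzero symbol, position $x+y-z$ does not carry a zero. Kashyap, Siegel, and Vardy proved that the capacity is zero for $q=2$ and conjectured the same for every $q$. We prove their conjecture in a stronger form: the support of a constrained sequence is a union of $O(q^{2q})$ arithmetic progressions, whatever its length. Hence there are only polynomially many supports. If the constraint is imposed only on positions at most $t$ apart, we show that the capacity is asymptotic to $\lambda_q(\log_2t)/t$, where $\lambda_q$ is at least exponential and at most factorial in $q$. In the ternary case we find the constants. There are $\frac{67}{2592}n^4+O(n^3\log n)$ supports of length $n$, and the capacity with memory $t$ is twice the binary capacity, up to an error of $O(1/t)$.
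\end{abstract}

\begin{IEEEkeywords}
Arithmetic progressions, capacity, constrained coding, ghost-pulse constraint, Ramsey theory.
\end{IEEEkeywords}

\section{Introduction}

In a long optical fiber, pulses in time-slots $x$, $y$, and $z$ can feed energy into slot $x+y-z$. If that slot was meant to be empty, the receiver may see a ``ghost pulse'' there. Kashyap, Siegel, and Vardy~\cite{KSV1} proposed a family of constraints against this effect, in which the transmitter also chooses a phase for each pulse. In this paper, we study how much information the constrained sequences can carry.

\subsection{Background on the Constraints}

With $q-1$ phases available, the transmitted sequence is $q$-ary. The $q$-GP constraint forbids three pulses of equal phase, not necessarily distinct, from feeding an empty slot. The $q$-GP$(t)$ constraint forbids this only for pulses that are pairwise at most $t$ slots apart. For $q=3$, these are called the TGP and TGP$(t)$ constraints. The receiver does not detect phase, so the objects to be counted are the supports. We write $\cB_q(n)$ and $\cB_{q;t}(n)$ for the families of supports of constrained sequences of length $n$. The capacities are
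\[
H_q=\lim_{n\to\infty}\frac{\log|\cB_q(n)|}{n},\qquad
H_q(t)=\lim_{n\to\infty}\frac{\log|\cB_{q;t}(n)|}{n}.
\]
Logarithms are to base $2$ throughout.

\subsection{Related Work}

The binary case is solved in~\cite{KSV1}: the supports in $\cB_2(n)$ are arithmetic progressions, so $H_2=0$, and $H_2(t)$ is the capacity of the $(t,\infty)$ runlength constraint. That paper also finds $H_3(1)=1$ and $H_3(2)\approx0.96$, tabulates $|\cB_3(n)|$ for $n\le32$, and conjectures that $H_q=0$ for all $q$. The companion paper~\cite{KSV2} applies Ramsey theory to bi-infinite sequences. It shows that their supports are periodic up to a set of density zero and, for $q=3$, up to two points. These statements do not bound the number of finite sequences, which need not have bi-infinite extensions. We know of no later progress on the conjecture.

Several of our ideas come from other settings. Lemma~\ref{extend} is a form of Schur's theorem, and the elimination of colors in Lemma~\ref{weight} is modeled on his proof~\cite{Schur}. The passage from a weighted statement to a bounded cover, by duality and $\eps$-nets, follows Alon and Kleitman~\cite{AK}. Lemma~\ref{vc} excludes a ladder of the kind that defines stable sets, which in finite groups are approximately unions of cosets~\cite{CPT,TW}. The spaces of linear relations that we use for counting go back to Freiman~\cite{Freiman}.

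\subsection{Constraints with Unbounded Memory}

Our main result, Theorem~\ref{structure}, extends the binary structure theorem of~\cite{KSV1} to every alphabet: each member of $\cB_q(n)$ is a union of $K_q=O(q^{2q})$ members of $\cB_2(n)$. It follows that
\[
|\cB_q(n)|\le(n+1)^{2K_q}\qquad\text{and}\qquad H_q=0\quad\text{for all }q\ge2.
\]
For $q=3$, almost every support is a union of just two progressions, and Theorem~\ref{count3} gives
\[
|\cB_3(n)|=\frac{67}{2592}\,n^4+O(n^3\log n).
\]

\subsection{Constraints with Finite Memory}

We prove in Theorem~\ref{limit} and Proposition~\ref{lower} that, for every fixed $q$,
\[
H_q(t)=\bigl(\lambda_q+o(1)\bigr)\frac{\log t}{t},
\qquad\text{where}\quad\Omega(1.08^q)\le\lambda_q\le3\,q!.
\]
The values for $t=1,2$ suggested in~\cite{KSV1} that $H_3(t)$ might decay much more slowly than $H_2(t)$. Theorem~\ref{cap3} shows instead that
\[
H_3(t)=2H_2(t)+O(1/t).
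\]
Thus $\lambda_2=1$ and $\lambda_3=2$. The natural guess $\lambda_q=q-1$ is false for every $q\ge4$.

\smallskip\noindent\textbf{Remark.}
We do not determine $\lambda_q$, or the exact order of $|\cB_q(n)|$, for $q\ge4$. Our estimates for $H_q(t)$ are asymptotic and do not evaluate it for small $t$.

\section{Definitions and Preliminary Results}

Let $[n]=\{1,\dots,n\}$ and $r=q-1$. We regard the $r$ nonzero symbols as colors.

\begin{definition}
Let $I$ be an interval of integers, and let $S\subseteq I$ be colored with at most $r$ colors. A \emph{hole} is a point of $I\setminus S$. A \emph{window} is a set of $t+1$ consecutive points of $I$. We call $S$ \emph{closed} if $x+y-z$ is never a hole for $x,y,z\in S$ of the same color. We call it \emph{$t$-closed} if this holds whenever $x,y,z$ also lie in a common window.
\end{definition}

Unless stated otherwise, $I=[n]$, and $n>t$ when windows are involved. Thus $\cB_q(n)$ and $\cB_{q;t}(n)$ consist of the sets that admit a closed, respectively $t$-closed, coloring. Both properties are preserved by reflection. The part of a $t$-closed set inside a window is closed in that window.

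\begin{definition}
A \emph{coset} of \emph{difference} $d\ge1$ is a set $a+d\Z$. It is \emph{hole-free} if it contains no hole. A \emph{progression} in $I$ is the intersection of a coset with $I$.
\end{definition}

Note that a progression extends as far as $I$ allows, and may have one point or none. By~\cite[Theorem~3 and Corollary~4]{KSV1}, a set with one color is closed if and only if it is a progression, and $[n]$ has at most $(n+1)^2$ progressions.

Call a set \emph{$t$-sparse} if its points are more than $t$ apart. By~\cite[Corollary~6]{KSV1}, there are $2^{(H_2(t)+o(1))n}$ such subsets of $[n]$, and $H_2(t)=\log\rho$, where $1<\rho<2$ and $\rho^t(\rho-1)=1$. The number $u=t\ln\rho$ satisfies $t/2\le ue^u\le t$, so
\begin{equation}\label{H2}
H_2(t)=\frac{\log t-\log\log t+O(1)}{t}.
\end{equation}

We use the following standard results.
\begin{itemize}
\item \emph{Ramsey numbers}~\cite{GG}. Let $R_k$ be the least integer such that every $k$-coloring of the pairs from $[R_k]$ has a monochromatic triangle. Then $R_2=6$ and $R_k\le3\,k!$. We write $R=R_r$.
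\item \emph{The Fine--Wilf theorem}~\cite{FW}. A word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$.
\item \emph{The $\eps$-net theorem}~\cite{HW}. Suppose that a family of subsets of a finite probability space has VC-dimension at most $D$, where $D\ge1$, and that each member has measure at least $\eps$. Then some set of size $O\bigl((D/\eps)\log(2D/\eps)\bigr)$ meets every member.
\item \emph{The Crittenden--Vanden Eynden theorem}~\cite{CV}. If at most $k$ cosets cover $2^k$ consecutive integers, they cover $\Z$.
\end{itemize}

\begin{lemma}\label{extend}
Let $S$ be $t$-closed. If a coset of difference $d\le t/R$ has $R$ consecutive terms in $S$, then it is hole-free.
\end{lemma}

\begin{pf}
Otherwise there is a hole $h$ with $h+\delta,\dots,h+R\delta\in S$, where $\delta=d$ or $\delta=-d$. Give each pair $i<j$ in $[R]$ the color of $y_{ij}=h+(j-i)\delta$. A monochromatic triangle $i<j<k$ yields $y_{ij}+y_{jk}-y_{ik}=h$, which is forbidden.
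\end{pf}

\section{The $q$-ary Ghost-Pulse Constraints}

\subsection{The $q$-GP Constraint with Unbounded Memory}

\begin{theorem}\label{structure}
For every $q\ge2$ there is an integer $K_q=O(q^{2q})$ such that, for all $n$, each member of $\cB_q(n)$ is a union of at most $K_q$ progressions in $[n]$.
\end{theorem}

The proof rests on two lemmas. In both, $S\subseteq[n]$ is closed and $J\subseteq[n]$ is an interval of diameter at most $n/3$. The first lemma finds a single heavy coset.

\begin{lemma}\label{weight}
For every probability measure $\mu$ on $S\cap J$, there is a hole-free coset $Q$ of difference at most $n$ with $\mu(Q)\ge1/(2^rr!)$.
\end{lemma}

\begin{pf}
Say that a set $X\subseteq S\cap J$ \emph{occurs in} a color if some translate of $X$ lies in that color class. Put $\mu_k=(r-k)!/(2^kr!)$. Let $k\le r$ be the largest integer for which some $X$ with $\mu(X)\ge\mu_k$ occurs in $k$ different colors; the value $k=0$ qualifies. Fix such an $X$, and let $U$ be the union of these $k$ color classes. Every element of $X-X$ is a difference within each of these classes, so
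\begin{equation}\label{U}
\bigl(U+(X-X)\bigr)\cap[n]\subseteq S.
\end{equation}
Moreover,
\begin{equation}\label{half}
\mu\{x\in X:x+b\in S\setminus U\}<\tfrac12\mu(X)\qquad\text{for every }b\in\Z.
\end{equation}
This is trivial if $k=r$. If it failed with $k<r$, a subset of $X$ of measure at least $\mu(X)/(2(r-k))\ge\mu_{k+1}$ would occur in one more color, contrary to the choice of $k$.

Let $w\le n/3$ be the diameter of $X$. The set $W=\{b:X+b\subseteq[n]\}$ is an interval of $n-w\ge2w$ integers. Put $G=\{b\in W:X+b\subseteq S\}$, so that $0\in G$.

Suppose that $b\in G$, $\delta\in X-X$, and $b+\delta\in W$. By \eqref{half}, the points $x\in X$ with $x+b\in U$ carry more than half of $\mu(X)$. By \eqref{U}, all of them have $x+b+\delta\in S$. By \eqref{half} for the shift $b+\delta$, at least one of them has $x+b+\delta\in U$. Applying \eqref{U} to this point gives $X+b+\delta\subseteq S$. Thus $b+\delta\in G$.

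If $X=\{x\}$, take $Q=x+n\Z$. Otherwise, we have shown that the indicator of $G$ on $W$ has every positive element of $X-X$ as a period. By repeated use of the Fine--Wilf theorem, it has period $g=\gcd(X-X)$. Hence $g\Z\cap W\subseteq G$. Let $Q$ be the coset of difference $g$ that contains $X$. For each $y\in Q\cap[n]$, at least one of $y-\min X$ and $y-\max X$ lies in $W$, because $n\ge2w$. That shift lies in $G$, so $y\in S$. Therefore $Q$ is hole-free, and $\mu(Q)\ge\mu(X)\ge\mu_r$.
\end{pf}

The second lemma limits the ways in which such cosets can overlap. A hole-free coset is \emph{maximal} if no other hole-free coset contains it.

\begin{lemma}\label{vc}
Let $Q_1,\dots,Q_m$ be maximal hole-free cosets. Suppose that $x_1,\dots,x_m\in J$ satisfy $x_i\in Q_j$ if and only if $i\ne j$. Then $m\le2R-2$.
\end{lemma}

\begin{pf}
Fix $i$, choose $a\in Q_i$, and put $\delta=x_i-a$. The coset $\bigcup_{\ell\ge0}(Q_i+\ell\delta)$ properly contains $Q_i$, so it contains a hole. Let $\ell\ge1$ be least such that $Q_i+\ell\delta$ contains a hole $h_i$. Then
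\[
Q_i+(h_i-x_i)=Q_i+(\ell-1)\delta
\]
is hole-free.

Suppose that $m\ge2R-1$. After reflecting and renumbering, we may assume that $h_1,\dots,h_R\le(n+1)/2$ and $x_1<\dots<x_R$. For $i<j\le R$, put $y_{ij}=h_i+x_j-x_i$. This point lies in $[n]$ because $1\le x_j-x_i\le n/3$. It lies in $S$ because $x_j\in Q_i$. Give the pair $i<j$ the color of $y_{ij}$. A monochromatic triangle $i<j<k$ yields $y_{ij}+y_{jk}-y_{ik}=h_j$, a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{structure}]
Three intervals $J$ of diameter at most $n/3$ cover $[n]$, so it suffices to cover each nonempty $S\cap J$ by hole-free cosets. Let $\cQ$ be the finite set of maximal hole-free cosets of difference at most $n$. Put $\cQ_x=\{Q\in\cQ:x\in Q\}$ and $\eps=1/(2^rr!)$.

By Lemma~\ref{weight} and the minimax theorem, there is a probability measure on $\cQ$ under which every $\cQ_x$, $x\in S\cap J$, has measure at least $\eps$. By Lemma~\ref{vc}, these sets cannot shatter $2R-1$ elements of $\cQ$. The $\eps$-net theorem therefore gives
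\[
O\bigl(2^r(r!)^2\,r\log(2r)\bigr)=O(q^{2q})
\]
cosets that include a member of each $\cQ_x$. These cosets cover $S\cap J$.
\end{pf}

Counting the unions of $K_q$ progressions proves the conjecture of~\cite{KSV1}.

\begin{corollary}
For all $q\ge2$, we have $|\cB_q(n)|\le(n+1)^{2K_q}$, and hence $H_q=0$.
\end{corollary}

The theorem also replaces the exceptional set of density zero in~\cite{KSV2} by a bounded one.

\begin{corollary}
The support of a bi-infinite $q$-GP sequence is a union of at most $K_q$ sets, each a coset or a single point.
\end{corollary}

\begin{pf}
Apply Theorem~\ref{structure} on $[-n,n]$. Pass to a subsequence of $n$ along which the indicators of all $K_q$ progressions converge pointwise. The limit sets have the support as their union. Each is closed under $(x,y,z)\mapsto x+y-z$, so it is empty or a translate of a subgroup of $\Z$.
\end{pf}

\noindent\textbf{Remark.}
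Rapid growth of $K_q$ is unavoidable. Let $q\ge4$, and let $s$ be the Schur number for $q-2$ colors, that is, the largest integer such that $[s]$ can be split into $q-2$ sum-free sets. Choose a prime $p$ with $s<p\le2s$. Color each nonzero residue $x$ modulo $p$ with $|x|<p/3$ by the part containing $|x|$, and give the middle third the last color. Every color class is sum-free modulo $p$, so $[n]\setminus p\Z$ is closed. A progression inside this set has fewer than $p$ terms or stays in one residue class. Taking $n$ large gives $K_q\ge p-1\ge s$. An exponential upper bound on $K_q$ would thus imply one for the Schur numbers.

\subsection{The $q$-GP$(t)$ Constraints}

From now on, $K=K_q$. For a $t$-closed set $S$, let $P_M$ be the union of the hole-free cosets of difference at most $t/M$.

\begin{lemma}\label{remainder}
For every integer $M\ge R$, each window contains at most $KM$ points of $S\setminus P_M$.
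\end{lemma}

\begin{pf}
The part of $S$ in the window is a union of at most $K$ progressions. Those of difference at most $t/M$ lie in $P_M$ by Lemma~\ref{extend}. Each of the others has at most $M$ terms.
\end{pf}

This already gives $H_q(t)=O((\log t)/t)$ for fixed $q$. To obtain an asymptotic formula, we show that a set with many degrees of freedom for one value of $t$ can be stretched to much larger values.

\begin{theorem}\label{limit}
For every $q\ge2$, the limit $\lambda_q=\lim_{t\to\infty}tH_q(t)/\log t$ exists, and $\lambda_q\le rR\le3\,q!$.
\end{theorem}

\begin{pf}
Let $\lambda$ be the upper limit. Fix $0<\eps<1/4$, and let $t\ge2/\eps$. Implied constants depend only on $q$ and $\eps$, unless a subscript indicates otherwise. For each $S\in\cB_{q;t}(n)$, fix a $t$-closed coloring.

\smallskip\textbf{Step 1: The periodic part.}
For an integer $M$, put $M'=2^K(KM+1)$. Let $g(M)>M'$ be an integer, depending only on $M,q,\eps$, that is large enough for Step~2. Write $S\cap[t+1]$ as a union of at most $K$ progressions. Consider the $K+1$ ranges $[M,g(M))$ with $M=R,g(R),g(g(R)),\dots$. One of them contains the size of none of these progressions. Fix that $M$, and note that $M=O(1)$.

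Let $Q_1,\dots,Q_k$ be the cosets of the progressions with at least $g(M)$ terms; possibly $k=0$. Their differences satisfy $d_i\le t/(g(M)-1)$, and they are hole-free by Lemma~\ref{extend}. Put
\[
P=Q_1\cup\dots\cup Q_k,\qquad E=S\setminus P.
\]
A hole-free coset of difference at most $t/M'$ has at least $M'$ terms in $[t+1]$, of which at most $KM$ are outside $P$. So it has $2^K$ consecutive terms in $P$, and it lies in $P$ by the Crittenden--Vanden Eynden theorem. Thus $P_{M'}\subseteq P$. By Lemma~\ref{remainder}, each window contains at most $KM'$ points of $E$.

\smallskip\textbf{Step 2: Recoloring the periodic part.}
Put $\ell=K+1$ and $\beta=(r\ell)!$. There is an $F\in\{1,\beta,\dots,\beta^{K^2}\}$ such that
\begin{equation}\label{F}
d_j\mid\beta Fd_i\quad\Longrightarrow\quad d_j\mid Fd_i\qquad\text{for all }i,j.
\end{equation}
Indeed, the set of pairs with $d_j\mid Fd_i$ can grow at most $K^2$ times as $F$ runs through the powers of $\beta$. Split each $Q_i$ into cosets of difference $Fd_i$, called \emph{strands}. Split $[n]$ into \emph{blocks} of $\lfloor\eps t\rfloor$ consecutive integers, ignoring a final incomplete block.

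Divide the terms of a strand in a block into groups of $r\ell$ consecutive terms, ignoring a remainder. Each group has $\ell$ terms of one color. If $g(M)$ is large enough, the same color serves for more than $3KM'\ell^2$ groups. Assign such a color to that strand in that block.

An \emph{object} is either a strand in a block, with its assigned color, or a point of $E$, with its original color. Its \emph{location} is the block or the point, and its \emph{body} is the whole strand or the point.

\smallskip\emph{Claim.} Suppose that three objects of the same color, at least one of them a strand, are located in a common window and inside $[t+1,n-t]$. Then their bodies satisfy $Y_1+Y_2-Y_3\subseteq P$.

\smallskip To prove this, choose $U_1,U_2,U_3$ as follows. For a point, $U_i=Y_i$. For a strand, $U_i$ consists of $\ell$ terms of the common color from one group in its block. Then $U_1+U_2-U_3$ lies in $S$, and in a fixed interval of $3t+1$ integers, which has at most $3KM'$ points of $E$. Vary the group for one of the strand objects, keeping the other two sets fixed. At most $3KM'\ell^2$ terms can take part in a sum that lies in $E$. Hence some choice gives $U_1+U_2-U_3\subseteq P$.

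Now some $Q_j$ contains $u_1+u_2-u_3$ for at least a $1/K$ fraction of the triples in $U_1\times U_2\times U_3$. Consider any coordinate that belongs to a strand, of difference $Fd_i$, say. Since $\ell>K$, two of these triples differ in that coordinate alone. Hence $d_j\mid cFd_i$ for some $0<c<r\ell$, and $d_j\mid Fd_i$ by \eqref{F}. As this holds for every strand coordinate, $Y_1+Y_2-Y_3\subseteq Q_j$. The claim follows.

\smallskip\textbf{Step 3: Counting by dimension.}
Let $V$ be the space of functions $\phi:E\to\mathbb R$ such that
\begin{equation}\label{rel}
\phi(x)+\phi(y)-\phi(z)=\phi(x+y-z)
\end{equation}
whenever $x,y,z\in E$ lie in a window and $x+y-z\in E$. Let $D(n)$ be the maximum of $\dim V$ over $S\in\cB_{q;t}(n)$.

Number the points of $E$ in increasing order. The \emph{type} of $E$ records the number of its points in each successive interval of length $t+1$, and the quadruples of indices that occur in \eqref{rel}. The indices in a quadruple differ by $O(1)$, so there are $2^{O(n/t)}$ types. The vector of positions belongs to $V$. Given the type, it is therefore determined by $\dim V$ of its coordinates, each having at most $t+1$ possible values. There are $O_t(1)$ choices for $P$. Hence
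\begin{equation}\label{dim}
\log|\cB_{q;t}(n)|\le D(n)\log(t+1)+O(n/t)+O_t(1).
\end{equation}

\smallskip\textbf{Step 4: The upper bound.}
Call a point of $E$ \emph{free} if no relation \eqref{rel} expresses the value there through values at smaller points. Then $\dim V$ is at most the number of free points.

Suppose that $x_0<x_1<\dots<x_R$ are free points of one color in $[3t,n-3t]$, with $x_R-x_0\le(1-3\eps)t$. For $1\le i<j\le R$, the point $y_{ij}=x_0+x_j-x_i$ lies in $S$, between $x_0$ and $x_j$. It is not in $E$, since $x_j$ is free. Give the pair $i<j$ the color assigned to a strand through $y_{ij}$ in the block of $y_{ij}$. For a monochromatic triangle $i<j<j'$, the claim gives $x_0=y_{ij}+y_{jj'}-y_{ij'}\in P$, a contradiction.

Therefore $D(n)\le rRn/((1-3\eps)t)+O(1)$. By \eqref{dim}, $\lambda\le rR/(1-3\eps)$.

\smallskip\textbf{Step 5: Stretching.}
By \eqref{dim}, we can fix $t$ so that $D(n)\ge(\lambda-\eps)n/t$ for all large $n$. Put $N=\beta^{K^2}t!$, which is a multiple of the difference of every strand. For a large integer $m\equiv1\pmod N$, put
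\[
L=\lfloor m/(4N)\rfloor,\qquad T=\lfloor(1-3\eps)tm\rfloor,\qquad I'=[3tm,(n-3t)m].
\]
Take $S$ with $\dim V=D(n)$. For each integer-valued $\phi\in V$ with $|\phi|\le L$, define
\[
S_\phi=\bigl(P\cup\{x':x\in E\}\bigr)\cap I',\qquad\text{where }x'=mx+N\phi(x).
\]
The points $x'$ are distinct. They lie outside $P$, since $x'\equiv x\pmod N$. Associate $x'$ with the object $x$. Associate $y\in P\cap I'$ with a strand through $y$, taken in the block that contains $\lceil y/m\rceil$. Give each point of $S_\phi$ the color of its object.

We check that $S_\phi$ is $T$-closed in $I'$. Take three points of one color that are pairwise at most $T$ apart. The locations of their objects have total diameter at most $(1-3\eps)t+2+2\eps t\le t$. If one of the objects is a strand, the claim and the $N$-periodicity of $P$ show that the signed sum of the three points is in $P$. Otherwise the points are $x',y',z'$, and $w=x+y-z\in S$. If $w\in P$, then $x'+y'-z'\in P$ by periodicity. If $w\in E$, then $x'+y'-z'=w'$ by \eqref{rel}. In no case do we reach a hole.

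It remains to count these sets. The space $V$ is cut out by $|E|-D(n)$ of the relations \eqref{rel}. On $\{0,\dots,L\}^E$, each of the corresponding linear forms takes at most $4(L+1)$ values. So at least $(L+1)^{D(n)}4^{-|E|}$ functions in this box agree on all the forms. Subtracting one of them gives that many choices of $\phi$. The set $S_\phi$ determines $\phi$, except at $O(1)$ points near the ends of $[n]$. Letting $n\to\infty$, we obtain
\[
H_q(T)\ge\frac{(\lambda-\eps)\log(L+1)-O(1)}{tm}.
\]
Now let $m\to\infty$. The ratio of successive values of $T$ tends to $1$, and $H_q(T)$ is nonincreasing in $T$. Hence
\[
\liminf_{T\to\infty}\frac{TH_q(T)}{\log T}\ge(1-3\eps)(\lambda-\eps).
\]
Since $\eps$ was arbitrary, the limit exists, and Step~4 bounds it by $rR$.
\end{pf}

\subsection{Lower Bounds for Larger Alphabets}

Each color can carry a $t$-sparse set of its own. It is far more efficient to spend most colors on a fixed periodic set that absorbs the ghost pulses.

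\begin{proposition}\label{lower}
For $q\ge3$, we have $\lambda_q\ge2(q-2)$. Moreover, there is an integer $m=\Omega(1.08^q)$ such that $\lambda_q\ge m$ and $|\cB_q(n)|=\Omega_q(n^m)$.
\end{proposition}

\begin{pf}
Give the multiples of $3$ one color. For each of the other $q-2$ colors, choose a $t$-sparse subset of $1+3\Z$ and one of $2+3\Z$, resolving overlaps arbitrarily. Three points of such a color in a window have $z\in\{x,y\}$ or $x+y-z\in3\Z$. So the union is $t$-closed. Each union arises from $2^{O_q(n/t)}$ choices, and \eqref{H2} gives $\lambda_q\ge2(q-2)$.

For the second statement, put $s=q-2$. We use a cover-free family~\cite{EFF}: sets $F_1,\dots,F_m\subseteq[s]$ with $F_l\not\subseteq F_j\cup F_k$ whenever $l\notin\{j,k\}$. To obtain one, take $m_0=\lfloor\frac12(27/23)^{s/2}\rfloor$ random sets, including each element independently with probability $1/3$. The expected number of violations is at most $m_0^3(23/27)^s\le m_0/4$. Deleting a set from each violation gives $m=\Omega(1.08^q)$; for small $q$, take $m=1$.

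Let $p_1,\dots,p_s$ be distinct odd primes with product $N$, and let $P=\bigcup_ip_i\Z$. Color $x\in P$ by the least $i$ with $p_i\mid x$. Choose $u_j$ congruent to $2$ modulo $p_i$ for $i\in F_j$, and to $1$ modulo $p_i$ for $i\notin F_j$. Then $u_j\notin P$. If $l\notin\{j,k\}$, then $u_j+u_k-u_l$ is divisible by $p_i$ for $i\in F_l\setminus(F_j\cup F_k)$.

Add to $P\cap[n]$ one point from each class $u_j+N\Z$, all in the last color. The result is closed, so $|\cB_q(n)|\ge\lfloor n/N\rfloor^m$. Adding a $t$-sparse subset of each class instead gives a $t$-closed set. Hence $H_q(t)\ge(m/N)H_2(\lceil t/N\rceil)$, and $\lambda_q\ge m$ by \eqref{H2}.
\end{pf}

\section{The Ternary Ghost-Pulse Constraints}

In this section $q=3$, and the two color classes are called $A$ and $B$.

\subsection{The TGP Constraint with Unbounded Memory}

\begin{theorem}\label{count3}
All but $O(n^3\log n)$ members of $\cB_3(n)$ are unions of two progressions, and
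\[
|\cB_3(n)|=\frac{67}{2592}\,n^4+O(n^3\log n).
\]
\end{theorem}

Every union of two progressions is closed if we use one color for the first and the other color for the remaining points. The next three lemmas bound the number of other closed sets, and a fourth counts the unions. We often use the following rule: if $y\in A$ and $\delta\in A-A$, then $y\pm\delta$ is not a hole. The same holds for $B$.

\begin{lemma}\label{small}
There are $O(n^3)$ sets $S\in\cB_3(n)$ with $|S|\le40$ that are not unions of two progressions.
\end{lemma}

\begin{pf}
Let $V$ be the space of real functions on $S$ that satisfy \eqref{rel} whenever $x,y,z,x+y-z\in S$. With the points numbered in increasing order, only boundedly many spaces arise. Each space of dimension at most $3$ accounts for at most $n^3$ sets. It thus suffices to show that $S$ is a union of two progressions when $\dim V\ge4$.

Let $Z$ consist of the least and greatest points of each nonempty color class. Given $\phi\in V$, let $y$ be the greatest point at which $\phi$ attains its maximum. Suppose that $y\notin Z$, and let $\delta$ be the least gap in its color class. Then $y\pm\delta$ lie in $[n]$, hence in $S$, and $\phi(y-\delta)+\phi(y+\delta)=2\phi(y)$. So the maximum is also attained at $y+\delta$, a contradiction. Thus every $\phi\in V$ attains its maximum, and likewise its minimum, on $Z$.

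It follows that restriction to $Z$ is injective on $V$. Since $\dim V\ge4$, we have $|Z|=4$ and the restriction is bijective. Take $\phi$ equal to $0$ at both ends of $A$ and to $1$ at both ends of $B$. Then $0\le\phi\le1$. For $y\in A$, the point $y'=\min A+\max A-y$ is in $S$, and $\phi(y)+\phi(y')=0$. Hence $\phi=0$ on $A$, and similarly $\phi=1$ on $B$. By \eqref{rel}, each color class is now closed on its own, so it is a progression.
\end{pf}

\begin{lemma}\label{large}
If $S=A\cup B$ is closed and $|S|>40$, then one of the following holds:
\begin{enumerate}
\item[(i)] $S$ is a union of two progressions;
\item[(ii)] $S=\bigl((h+d\Z)\setminus(h+5d\Z)\bigr)\cap[n]$ for some $h,d\in[n]$;
\item[(iii)] there is a progression $Q\subseteq S$ such that $S\setminus Q$ is monochromatic.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $d$ be the least distance between two points of the same color, attained in $A$, say. Any $d$ consecutive integers contain at most two points of $S$. Hence $n>20d$. Also, if two classes modulo $d$ are hole-free, they exhaust $S$ and (i) holds. If $A$ lies in one hole-free class, (iii) holds.

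We may therefore assume that the class modulo $d$ of some $x\in A$ contains a hole. Let $h$ be one nearest to $x$, and reflect so that $h<x$. The rule gives $h+d\notin A$. So $h+d\in B$ and $d\notin B-B$. Then $h+2d\in A$, which excludes $2d$ from $A-A$. Thus
\begin{equation}\label{diffs}
d\in A-A,\qquad 2d\notin A-A,\qquad d\notin B-B.
\end{equation}
If $|B|=1$, then (iii) holds. Otherwise, let $e>d$ be the least gap in $B$.

\smallskip\emph{Claim.} If $y\in B$ and $y+e\in A$, then $e=2d$, and $y+3d$ is in $B$ or exceeds $n$. The mirror statement also holds.

\smallskip The point $y+e-d$ is in $S$ and is too close to $y$ to be in $B$, so it is in $A$. By \eqref{diffs}, each of $y+e-2d$ and $y+e+d$ is in $B$ if it is in $[n]$. If the first is in $[n]$, then $|e-2d|<e$ forces $e=2d$, as claimed. If it is not, then $e<2d$ and $y+e+d\le3d\le n$. So $y+e+d\in B$, which gives $y+d\in S$, and $y+d\in A$ by \eqref{diffs}. But then $A$ has the gap $e-d<d$. This proves the claim.

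\smallskip\textbf{Case 1:} $e\ne2d$ or $3d\notin B-B$.
By the rule and the claim, every class modulo $e$ that meets $B$ is hole-free. If $e\ne2d$, all its terms in $[n]$ are in $B$. If $e=2d$, it has at least ten terms in $[n]$, and all but possibly the first and last are in $B$. Either way, two such classes would contain points of $B$ less than $e$ apart. So there is only one, and (iii) holds.

\smallskip\textbf{Case 2:} $e=2d$ and $3d\in B-B$.
Start from the hole $h$, with $h+d\in B$ and $h+2d\in A$, and proceed while the positions remain in $[n]$. The point $h+3d$ is in $S$, and it is not in $B$ because $h$ is a hole. By \eqref{diffs}, $h+4d\in B$ and $h+5d$ is a hole. Adding $2d$ and $3d$ to $h+4d$ shows that $h+6d,h+7d\in S$. By \eqref{diffs}, they lie in $B$ and $A$, respectively. Likewise, subtracting $2d$ and $3d$ from $h+d$ gives $h-d\in B$ and $h-2d\in A$. So the class $h+d\Z$ repeats the pattern (hole, $B,A,A,B$) throughout $[n]$.

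By the claim, any class modulo $d$ that meets $B$ has a point of $B$ among every $3d$ consecutive integers of $[n]$. A second such class would thus have a point of $B$ between two successive points of $B\cap(h+d\Z)$. These are at most $3d$ apart, which contradicts $e=2d$. Finally, by \eqref{diffs}, every point of $A$ is at distance $d$ or $2d$ from a point of $B$. Hence $S\subseteq h+d\Z$, and (ii) holds.
\end{pf}

\begin{lemma}\label{third}
There are $O(n^3\log n)$ closed sets that satisfy (iii) but not (i).
\end{lemma}

\begin{pf}
For such a set, $Q$ is nonempty and $E=S\setminus Q$ has at least two points. Write $Q=(a+d\Z)\cap[n]$ with $1\le a\le d\le n$. Congruences in this proof are modulo $d$. Let $e$ be the least gap in $E$, with $x,x+e\in E$. The rule applies to $E$, since it is monochromatic.

Suppose first that $e\equiv0$ or $2e\in E-E$. Let $y\in E$. If $y+e\in[n]\setminus E$, then $y+e\in Q$, so $e\not\equiv0$, and $y+2e$ is in $E$ or exceeds $n$. The same holds to the left. Thus $y+e\Z$ is hole-free and has no two consecutive terms in $[n]\setminus E$. If this class differed from $x+e\Z$, its term between $x$ and $x+e$ would be outside $E$. A neighboring term would then be in $E$, at distance less than $e$ from $x$ or $x+e$. So $E\subseteq x+e\Z$ and (i) holds, contrary to assumption.

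Hence $e\not\equiv0$ and $2e\notin E-E$. Split $E$ into maximal runs with step $e$. Each run has one or two terms. By the rule, its first term is at most $e$ or congruent to $a+e$, and its last term exceeds $n-e$ or is congruent to $a-e$.

No run both starts in $[e]$ and ends above $n-e$. Such a run would be a progression, and the minimality of $e$ would leave no room for another point of $E$, giving (i). So after a reflection we may assume that $x+2e\in Q$. In particular, $2e\not\equiv0$.

\smallskip\textbf{Case 1:} $3e\equiv0$.
Every point of $E$ is then congruent to $a+e\equiv x$ or to $a+2e\equiv x+e$. If no two points of $E$ are congruent, then $E=\{x,x+e\}$. Otherwise, let $f$ be the least positive multiple of $d$ in $E-E$. By the rule, $E$ is invariant under steps $\pm f$ within $[n]$. The minimality of $f$ then gives $E=(\{x,x+e\}+f\Z)\cap[n]$. Given $a$ and $d$, there are $O(n/d)$ choices for each of $e,x,f$. The total is $O\bigl(\sum_dd(n/d)^3\bigr)=O(n^3)$.

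\smallskip\textbf{Case 2:} $3e\not\equiv0$.
No run can start in the class $a+e$ and end in the class $a-e$, since this requires $2e\equiv0$ or $3e\equiv0$. So every run starts in $[e]$ or ends above $n-e$, and there is at most one run of each kind. The run $\{x,x+e\}$ is of the first kind. The other, if present, starts at some $y\equiv a+e$. Given $a$ and $d$, there are at most $n$ choices for $e$, and then $O(n/d)$ choices for each of $x$ and $y$. The total is $O\bigl(\sum_ddn(n/d)^2\bigr)=O(n^3\log n)$.
\end{pf}

\begin{lemma}\label{unions}
The number of unions of two progressions in $[n]$ is $\frac{67}{2592}n^4+O(n^3)$.
\end{lemma}

\begin{pf}
Progressions with at most one term contribute $O(n^3)$ unions. The other progressions number $\sum_{d<n}\min(d,n-d)=\lfloor n^2/4\rfloor$, so they form $n^4/32+O(n^3)$ unordered pairs.

Let $Q_i$ have first term $a_i$ and difference $d_i$. Call such a pair $\{Q_1,Q_2\}$ \emph{degenerate} if
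\[
2(a_j-a_i)+md_j\equiv0\pmod{d_i}\qquad\text{for some }0\le m\le12\text{ and }\{i,j\}=\{1,2\}.
\]
Given $a_i,d_i,d_j$, this leaves $O(n/d_i)$ choices for $a_j$. Since $a_i\le d_i$, there are $O(n^3)$ degenerate pairs. In a nondegenerate pair, none of the first seven terms of $Q_j$ lies in $Q_i$ or is a midpoint of two terms of $Q_i$. Nor does $Q_i$ contain the midpoint of the first two terms of $Q_j$.

Note that a progression inside $Q_1\cup Q_2$ with two consecutive terms in $Q_i$ lies entirely in $Q_i$. So if it lies in neither, its terms alternate between $Q_1$ and $Q_2$.

Let $\{Q_1,Q_2\}$ be nondegenerate, and suppose that $Q_1\cup Q_2=Q_3\cup Q_4$, where $k=|Q_3|\ge|Q_4|$ and $k\ge3$. We show that the pairs coincide. We have $(k-1)d_3<n$. For $j=1,2$, we have $|Q_j|\le2k$, so $n<(2k+1)d_j$. Hence the second term of $Q_3$ is at most $2d_3<7d_j$. If $Q_3$ alternated, this term would be one of the first seven terms of some $Q_j$ and a midpoint of two terms of the other progression. So $Q_3\subseteq Q_1$, say.

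The first two terms of $Q_2$ now lie in $Q_4$, whence $Q_2\subseteq Q_4$. If the inclusion were strict, $Q_4$ would alternate, and the midpoint of those two terms would be in $Q_1$. So $Q_4=Q_2$. The first two terms of $Q_1$ then lie in $Q_3$, and $Q_3=Q_1$.

Up to $O(n^3)$, the only overcounting therefore comes from four-point sets that split into two-term progressions in more than one way. Write $\bar v=n+1-v$. A set $\{u,\bar v\}$ with $u<\bar v$ is a progression exactly when
\begin{equation}\label{two}
2u+v\le n+1\qquad\text{and}\qquad u+2v\le n+1.
\end{equation}
In particular, it has one point in each half of $[n]$. So the relevant sets are $\{u_1,u_2,\bar v_1,\bar v_2\}$, with $u_1<u_2$ and $v_1<v_2$ all below $(n+1)/2$. Such a set has at most two splittings, and it has both exactly when $(u_2,v_2)$ satisfies \eqref{two}. The number of sets with two splittings is the sum of $(u-1)(v-1)$ over \eqref{two}, which is
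\[
n^4\int_0^{1/3}v\Bigl(\frac{(1-v)^2}{4}-v^2\Bigr)dv+O(n^3)=\frac{7}{1296}\,n^4+O(n^3).
\]
Finally, $\frac1{32}-\frac7{1296}=\frac{67}{2592}$.
\end{pf}

There are at most $n^2$ sets of type (ii), so Lemmas~\ref{small}--\ref{unions} prove Theorem~\ref{count3}.

\subsection{The TGP$(t)$ Constraints}

\begin{theorem}\label{cap3}
As $t\to\infty$,
\[
H_3(t)=2H_2(t)+O(1/t)=\frac{2\log t-2\log\log t+O(1)}{t}.
\]
\end{theorem}

\begin{pf}
A union of two $t$-sparse sets is $t$-closed. It has at most $2\lceil n/(t+1)\rceil$ points, so it arises from at most $9^{\lceil n/(t+1)\rceil}$ ordered pairs. This proves the lower bound.

For the upper bound, let $S$ be $t$-closed, and put $N=6R_K$ with $K=K_3$. If $P_{6N}$ is empty, set $P=Q=\varnothing$. Otherwise, set $P=P_6$ and let $Q\subseteq P$ be a hole-free coset of least difference $d$, so that $d\le t/(6N)$. In both cases, put $E=S\setminus P$.

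\smallskip\emph{Claim.} If a window $I$ meets $E$, then $(S\setminus Q)\cap I$ has at most $6KN$ points. If $Q\ne\varnothing$, this set is also monochromatic.

\smallskip For $Q=\varnothing$, this is Lemma~\ref{remainder}. Otherwise, take $x\in E\cap I$, say $x\in B$.

Suppose that $|B\cap I|\ge N$. Then $B\cap I$ has points $z_1<\dots<z_{R_K}$ with $z_{R_K}-z_1\le t/6$. For one choice of sign, all the points $y_{ij}=x\pm(z_j-z_i)$, $i<j$, lie in $I$, and hence in $S$. Write $S\cap I$ as a union of at most $K$ progressions in $I$, and color the pair $i<j$ by one that contains $y_{ij}$. A monochromatic triangle gives a progression containing both $y_{ij}$ and $y_{ij}+y_{jk}-y_{ik}=x$. Its difference is at most $t/6$, so $x\in P_6$ by Lemma~\ref{extend}. This contradiction shows that $|B\cap I|<N$.

Since $6Nd\le t$, some interval $J\subseteq I$ of $6d$ integers avoids $B$. The set $S\cap J$ is closed in $J$ with one color, so it is a progression, and its difference divides $d$. Lemma~\ref{extend} and the minimality of $d$ give $S\cap J=Q\cap J$. Thus $A\cap I$ has the differences $d,2d,\dots,5d$. Each $y\in A\cap I$ is therefore one of six consecutive terms of $y+d\Z$ in $S$. This coset is hole-free by Lemma~\ref{extend} and meets $J$, so it equals $Q$. Hence $(S\setminus Q)\cap I\subseteq B$, which proves the claim.

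\smallskip Call $y\in E$ \emph{fresh} if $y>2t$ and $y$ is not of the form $2x-z$ with $x\in E$, $z\in S\setminus Q$, and $0<x-z\le t$. Suppose that $x<y$ are fresh points of the same color in one window. Then $2x-y\in S$, and since $y$ is fresh, $2x-y\in Q$.

It follows that no window has three fresh points. If $Q=\varnothing$, the fresh points in a window have distinct colors. If $Q\ne\varnothing$, three fresh points $y_1<y_2<y_3$ in a window would have the same color by the claim, and then
\[
y_2=(2y_1-y_2)+(2y_2-y_3)-(2y_1-y_3)\in Q,
\]
which is false. So the odd-numbered and the even-numbered fresh points form two $t$-sparse sets.

We encode $S$ by these two sets, by $P$, $Q$, and $S\cap[2t]$, and by a string of bits. For each $x\in E$ in increasing order, the string has one bit for each $z\in S\setminus Q$ with $x-t\le z<x$, telling whether $2x-z\in E$. By the claim, its length is $O(n/t)$. These data determine $S$ from left to right, because a position beyond $2t$ is in $S$ exactly when it is in $P$, is fresh, or was announced by an earlier bit. There are $O_t(1)$ choices for $P$, $Q$, and $S\cap[2t]$. Hence $H_3(t)\le2H_2(t)+O(1/t)$, and \eqref{H2} completes the proof.
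\end{pf}

\section{Summary}

Over every alphabet, the support of a ghost-pulse constrained sequence is a union of boundedly many progressions. The capacity is therefore zero, as conjectured in~\cite{KSV1}, and a block of length $n$ carries only $\Theta_q(\log n)$ bits. With memory $t$, the capacity is asymptotic to $\lambda_q(\log t)/t$. A second phase asymptotically doubles the binary rate, while many phases multiply it by a factor at least exponential in their number. The values of $\lambda_q$ for $q\ge4$ remain open, as does the question of whether they grow faster than exponentially.

\end{document}
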